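\documentclass[12pt]{amsart}

\title[Rationality of orbifold quantum cohomology]{Rationality of the
Quantum Cohomology of Gorenstein quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hrat}{\mathcal{H}_{\mathrm{rat}}}
\newcommand{\Hcpt}{\mathcal{H}_{\mathrm{cpt}}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dg}{\mathsf{d}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}

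\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\begin{document}

\begin{abstract}
Let $G$ be any finite subgroup of $SL_n(\C)$. We prove that the
$\C^*$-equivariant quantum connection of the orbifold $[\C^n/G]$, in
the directions of the twisted sectors of age one, has rational
coefficients after a mirror map and a gauge transformation. All the
Yukawa couplings are rational functions, and the quantum product
continues meromorphically outside an algebraic hypersurface. No crepant
resolution is needed. For symplectic quotients with transversal
singularities of types A and D, we show that the eigenvalues of quantum
multiplication by age one classes are algebraic functions of the
exponentials of the roots.
\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}

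\subsection{Overview.}
Let $V=\C^n$, let $G$ be a finite subgroup of $SL(V)$, and let
\[
\X=[V/G]
\]
be the quotient orbifold. The genus zero Gromov-Witten invariants of
$\X$ are Hodge integrals over spaces of $G$-covers of the line. They
define a quantum product with one parameter for each conjugacy class of
age one. By definition it is a formal power series in these parameters.

For $n=2$, Bryan and Gholampour \cite{BG} computed the quantum
cohomology of the minimal resolution of $V/G$. The Crepant Resolution
Conjecture \cite{Bryan-Graber} then led them to predict that the series
for $\X$ are rational functions of the exponentials of the roots of an
ADE root system. Mirror symmetry suggests a general form of this
prediction \cite{CIT,Iritani-Ruan}: the formal parameter space should be
the germ of an algebraic variety, the global K\"ahler moduli space, over
which the quantum connection is algebraic. This statement makes sense
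for every $G$. When $n\geq 4$, however, there is usually no crepant
resolution with which to compare $\X$, and no mirror is known.

In this paper we prove the statement for all $G$ and all $n$.

\subsection{Results.}
Let $H$ be the orbifold cohomology of $\X$. It has a basis $\{1_g\}$
indexed by the conjugacy classes of $G$, and we write $1$ for the class
of the identity. The scalar action of $\C^*$ on $V$ commutes with $G$,
and the equivariant orbifold cohomology is $H[t]$. The pairing
$(1_g,1_h)$ vanishes unless $h$ is conjugate to $g^{-1}$, and
\[
(1_g,1_{g^{-1}})=\frac{1}{|C_G(g)|\,t^{\dim V^g}}.
\]
We adjoin a variable $z$ and grade $H[t,z]$ by
\[
\deg 1_g=\age(g),\qquad \deg t=\deg z=1.
\]
Since $G\subset SL(V)$, the age of every $g\neq 1$ is a positive
integer less than $n$.

Let $g_1,\dotsc,g_r$ represent the classes of age one, let
$c=\sum c_i1_{g_i}$, and let $\star_c$ be the equivariant quantum
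product at $c$. If $c=c(x)$ depends on variables $x=(x_1,\dotsc,x_r)$,
the quantum connection in these variables is
\[
\nabla_i=z\frac{\partial}{\partial x_i}
+\frac{\partial c}{\partial x_i}\star_{c(x)}.
\]
Our main result is the following.

\begin{theorem}\label{thm: main}
Let $G\subset SL(V)$ be a finite subgroup. There exist a convergent,
invertible change of variables $c=c(x)$ with $c(0)=0$, and convergent
series $w_g(x)$ with values in the degree $\age(g)$ part of $H[t,z]$,
with $w_g(0)=1_g$ and $w_1=1$, such that
\[
\nabla_i w_g=\sum_h A_{ig}^h\,w_h,\qquad A_{ig}^h\in\Qbar(x)[t,z].
\]
Moreover, all the Yukawa couplings are rational:
\[
(1,\nabla_{i_1}\dotsb\nabla_{i_l}1)\in\Qbar(x)[t,t^{-1},z].
\]
\end{theorem}

For example, if $G=\{\pm1\}\subset SL_2(\C)$ one can take
$x=2\sin(c/2)$. The third derivative of the Gromov-Witten potential then
becomes
\[
-t\tan\left(\frac c2\right)dc^3=\frac{-8tx}{(4-x^2)^2}\,dx^3.
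\]
Let $\Delta\subset\C^r$ be the polar hypersurface of the $A_{ig}^h$. It
does not contain the origin.

\begin{cor}\label{cor: continuation}
In the variables $x$, the $J$-function of $\X$ satisfies a linear
differential system of rank at most $\dim H$ with rational coefficients.
The characteristic polynomial of $\frac{\partial c}{\partial
x_i}\star_c$ has coefficients in $\Qbar(x)[t]$. Along every path in
$\C^r\setminus\Delta$, the map $c(x)$ continues holomorphically and the
structure constants of $\star_{c(x)}$ continue meromorphically.
\end{cor}

In two situations we can say more about the coordinates $x$.

\begin{theorem}\label{thm: involutions}
If every element of age one in $G$ has order two, then
Theorem~\ref{thm: main} holds with $x_i=2\sin(c_i/2)$.
\end{theorem}

Now suppose that $G$ preserves a symplectic form on $V$. Consider the
subspaces $U\subset V$ of codimension two whose pointwise stabilizer
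$\Gamma_U$ is non-trivial. Each $\Gamma_U$ is a subgroup of
$SL(V/U)=SL_2(\C)$, and so it has an ADE root system $R_U$. By the McKay
correspondence, the simple roots are the non-trivial irreducible
characters of $\Gamma_U$, so that each positive root $\beta$ is a
character. Writing $\chi_U$ for the character of $V/U$, we put
\[
\ell_\beta(c)=\frac{1}{|\Gamma_U|}\Big(2\pi\beta(1)+
\sum_{1\neq g\in\Gamma_U}\sqrt{2-\chi_U(g)}\;\overline{\beta(g)}\,
c_{[g]}\Big),\qquad q^\beta=e^{\sqrt{-1}\,\ell_\beta(c)}.
\]

\begin{theorem}\label{thm: symplectic}
Let $G\subset Sp(V)$ be a finite subgroup such that every $R_U$ has type
A or D. Then the coordinates $x_i$ of Theorem~\ref{thm: main}, and the
eigenvalues of the operators $t^{-1}1_{g_i}\star_c$, are algebraic
functions of the $q^\beta$.
\end{theorem}

Thus exponentials of roots continue to govern the quantum product in
higher dimensions, whether or not $V/G$ has a symplectic resolution. The
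hypothesis on $R_U$ is used only to quote the formula conjectured in
\cite{BG} for the surfaces $[\C^2/\Gamma_U]$.

To prove Theorem~\ref{thm: main}, we realize $\X$ as the general fiber
of a smooth stack $\W$ over $(\P^1)^r$. The quantum Lefschetz theorem
expresses the quantum connection of $\X$ through a Laplace transform of
that of $\W$. We choose the special fibers so that the resulting mirror
map reaches every age one direction and has no component along the unit
when $t=0$. This is done in section~\ref{sec: GW theory of W}. The stack
$\W$ need not be Fano, and we compute almost none of its invariants. We
show in section~\ref{sec: pf of main thm} that the absence of the unit
direction suffices: to each order in $t$ and $z$, it reduces the Laplace
transform to a finite system of linear equations.
Theorems~\ref{thm: involutions} and~\ref{thm: symplectic} are proved in
section~\ref{sec: roots}.

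Our results are in genus zero. We do not obtain a closed formula for the
$A_{ig}^h$, and we do not prove that the singularities along $\Delta$
are regular.

\subsection{Relationship to other work}
For abelian $G$, the orbifold $\X$ is toric and its quantum connection
is given by a hypergeometric system \cite{CCIT-twisted,CCIT-toric,CIJ}.
Among non-abelian groups, explicit descriptions are known for the
symmetric groups acting on $(\C^2)^d$ \cite{OP,Bryan-Graber}, for the
tetrahedral group acting on $\C^3$ \cite{BG-Hurwitz}, and for the binary
dihedral groups acting on $\C^2$ \cite{Hu,Brini-Ma}. For all finite
subgroups of $SL_2(\C)$, Li and Perroni \cite{Li-Perroni} verified the
prediction of \cite{BG} for the product at $c=0$. Tseng's quantum
Riemann-Roch theorem \cite{Tseng} determines the invariants of every
$[V/G]$ recursively, but it does not describe the global behavior of
their generating series. Sultani and Webb \cite{Sultani-Webb} compute
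twisted sector invariants of stacks with a suitable GIT presentation.

The main result that we quote is the orbifold quantum Lefschetz theorem
\cite{Coates-Givental,Tseng,CCIT-twisted,Iritani-periods}. Its
interpretation as a Laplace transform is well known, especially for
anticanonical divisors in Fano varieties; see
\cite{Iritani-periods,IMM,Pomerleano-Seidel}. The idea of varying the
parameters of quantum cohomology by a deformation to the normal cone
comes from Iritani's work on blowups \cite{Iritani-blowup}.

\section{Gromov-Witten theory of a degeneration of $\X$}
\label{sec: GW theory of W}

In this section we construct $\W$ and relate its Gromov-Witten theory to
that of $\X$. We assume $r\geq1$, since otherwise there is nothing to
prove. We write $V^\circ\subset V$ for the locus where $G$ acts freely.

\subsection{The stack $\W$.}
Let $m_i$ be the order of $g_i$. Let $\bP_i$ be $\P^1$ with an orbifold
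point of order $m_i$ at $0$, and let $s_i$ be the coordinate on the
orbifold chart there. We write $\{s_i\neq0\}$ for the complement of this
point, a copy of $\A^1$ containing $\infty$. For
$I\subset\{1,\dotsc,r\}$ put $\bP^I=\prod_{i\in I}\bP_i$. The group
$\C^*$ acts trivially on $\bP^I$.

Let $Z_i\subset V$ be the reduced union of the subspaces $V^h$, where
$h$ runs over the conjugates of $g_i$. Blow up $\X\times\bP_i$ along
$[Z_i/G]\times\{s_i=0\}$, let $E_i$ be the exceptional Cartier divisor,
and put
\[
D_i=\operatorname{div}(s_i)-E_i.
\]
The divisor $D_i$ is nef. Indeed, let $f_a$ be generators of the ideal
of $Z_i$, and let $y_0,y_\infty$ be sections of $\O_{\P^1}(1)$ vanishing
at $0,\infty$. Then $y_0$ and the $f_a^{m_i}y_\infty$ generate
$\O(m_iD_i)$ on the $G$-cover.

We now define smooth stacks $\W_I$, projective and birational over
$\X\times\bP^I$, together with morphisms $\W_I\to\W_{I\setminus i}$
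which identify the open set $\{s_i\neq0\}$ with $\W_{I\setminus
i}\times\A^1$. All our resolutions are $\C^*$-equivariant and are
isomorphisms over the smooth locus. They exist by functorial resolution
of singularities \cite{Kollar}.

Let $\W_\emptyset=\X$, and let $\W_{\{i\}}$ be a resolution of the above
blowup. For $|I|\geq2$, take the closure of $\X\times\A^I$ in the fiber
product over $\X\times\bP^I$ of the stacks $\W_{I\setminus
i}\times\bP_i$, $i\in I$. Over $\{s_i\neq0\}$ the $i$th factor dominates
all the others, by induction. So the closure is there equal to
$\W_{I\setminus i}\times\A^1$, which is smooth. Let $\W_I$ be a
resolution of the closure.

Put $\W=\W_{\{1,\dotsc,r\}}$. Over $V^\circ$ it is isomorphic to
$\X\times\prod\bP_i$. Let $\cP_i\subset\W$ be the fiber over
$\infty\in\bP_i$, and let $P_i$ be its class. The intersection of the
$\cP_i$ is $\X$. We write
\[
\iota:\X\to\W,\qquad p:\W\to\X
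\]
for the inclusion and the projection, and we let $D$ be the pullback of
$\sum D_i$ to $\W$.

Let $H(\W)$ be the even $\C^*$-equivariant cohomology of the inertia
stack of $\W$ with rational coefficients. It is a finitely generated
$\Q[t]$-module. Pullbacks are taken along the induced maps of inertia
stacks.

\begin{lemma}\label{lem: decomposition}
Every $u\in H(\W)$ can be written as
$u=p^*\iota^*u+u_1+\dotsb+u_r$, where $u_i$ restricts to zero on
$\cP_i$.
\end{lemma}
\textsc{Proof:} The morphism from $\W$ to
$\W_{\{1,\dotsc,r\}\setminus i}\cong\cP_i$ gives a retraction
$\pi_i:\W\to\W$ onto $\cP_i$, and $\pi_1\dotsb\pi_r=\iota p$. Take
$u_i=(1-\pi_i^*)\pi_{i-1}^*\dotsb\pi_1^*u$.\qed

\medskip

We will need a local description of $\W_{\{i\}}$. Let $v$ be a general
point of $V^{g_i}$, let $G_v$ be its stabilizer, and put $N=V/V^{g_i}$
and $e=\dim N\geq2$. Near $v$ the center of the blowup is smooth, and
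$\W_{\{i\}}$ agrees with
\begin{equation}\label{eqn: local model}
V^{g_i}\times\big[\operatorname{Bl}_{(0,0)}(N\times\bP_i)/G_v\big].
\end{equation}
Let $C_i$ be the proper transform of $\{v\}\times\{0\}\times\bP_i$. The
compact curves over $v$ are $C_i$ and the curves in the exceptional
divisor $\P(N\oplus\C)$, on which $D_i$ is ample. We have
\[
D_i\cdot C_i=0,\qquad c_1\cdot C_i=1-\frac{e-1}{m_i}.
\]
Let $\zeta=e^{2\pi\sqrt{-1}/m_i}$, and let
$e^{2\pi\sqrt{-1}\theta_a}$, with $1/m_i\leq\theta_a<1$, be the
eigenvalues of $g_i$ on $N$. At the point of $C_i$ over $s_i=0$, the
element $(g_i,\zeta)$ acts with weight $1/m_i$ along $C_i$ and with
weights $\theta_a-1/m_i$ along the exceptional divisor. Let
\[
\gamma_i\in H(\W)
\]
be the fundamental class of the component of the inertia stack of $\W$
which contains this point. This component lies over $Z_i$ and over
$s_i=0$, and
\[
\deg\gamma_i=1-\frac{e-1}{m_i}<1.
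\]

\subsection{Fundamental solutions.}
We use the Gromov-Witten theory of \cite{AGV}. Every stable map to $\X$
or $\W$ lies over a single point of $V/G$, and the moduli spaces are
proper over $V/G$. So the evaluation maps are proper, and the quantum
product is defined without inverting $t$. The same holds for the
fundamental solution $S_\tau$, which is given by
\[
(S_\tau u,w)=(u,w)+\sum_{\delta,l}\frac{Q^\delta}{l!}
\Big\langle u,\tau,\dotsc,\tau,\frac{w}{z-\psi}
\Big\rangle_{0,l+2,\delta}.
\]
It satisfies $z\partial_\alpha(S_\tau u)=S_\tau(\alpha\star_\tau u)$ for
constant $u$, where $\partial_\alpha$ is the derivative in $\tau$ in the
direction $\alpha$. The $J$-function is $zS_\tau1$.

The operators $S_\tau$ are \emph{local} over $V/G$: they commute with
restriction to $\C^*$-invariant open subsets of $V/G$ and, when $t=0$,
to all analytic open subsets.

For $\W$ we make three specializations. We put $\tau=\sum b_i\gamma_i$
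for formal variables $b_i$. We set $Q^\delta=0$ whenever
$D\cdot\delta>0$; this is a ring homomorphism because $D$ is nef.
Finally, we replace $Q^\delta$ by $Q^\delta\prod\eta_i^{P_i\cdot\delta}$
for formal variables $\eta_i$. Let $\Lambda$ be the ring of formal
series over $\Q$ in the $b_i$ and in the $Q^\delta$, where $\delta$ runs
over the effective numerical classes with $D\cdot\delta=0$. It is a
domain, and we let
\[
K=\operatorname{Frac}\Lambda.
\]
From now on the elements of $K$ are treated as constants.

Write $S^\W$ and $\star$ for the specialized fundamental solution and
product of $\W$. We keep the notation $S_\sigma$ and $\star_\sigma$ for
$\X$. The product $\star$ preserves the module
\[
M=H(\W)\otimes_{\Q[t]}K[z][[t,\eta]],
\]
and $S^\W$ maps $M$ to $H(\W)\otimes_{\Q[t]}K((z^{-1}))[[t,\eta]]$. Let
$\dg$ be the operator which multiplies a homogeneous element by its
degree. Here cohomology classes have their complex orbifold degree, $t$
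and $z$ have degree one, and everything else has degree zero. For
$u\in M$, the divisor equation and the dimension formula give
\begin{align}
(z\eta_i\partial_{\eta_i}+P_i)S^\W u
&=S^\W(z\eta_i\partial_{\eta_i}u+P_i\star u),\label{eqn: divisor}\\
(z\dg-c_1(\W))S^\W u&=S^\W(z\dg u-\rho\star u),\label{eqn: homogeneity}
\end{align}
where $\rho=c_1(\W)+\sum(1-\deg\gamma_i)b_i\gamma_i$. For $\X$, with a
parameter $\sigma$ which may depend on $t$, the dimension formula gives
\begin{equation}\label{eqn: homogeneity X}
z\dg\,S_\sigma w=S_\sigma\big(z\dg w+(\dg\sigma-\sigma)\star_\sigma
w\big).
\end{equation}

\subsection{The Laplace transform.}
For $u\in M$, expand $\iota^*S^\W u=\sum_kf_k\eta^k$ and define
\[
L(u)=\sum_k f_k\prod_{i=1}^r k_i!\,(zx_i)^{k_i}.
\]
Since $\iota^*P_i=0$, the factor $k_i!\,z^{k_i}$ is the restriction of
$\prod_{a=1}^{k_i}(P_i+az)$. So $L$ is the hypergeometric modification
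associated to the complete intersection $\X\subset\W$.

The line bundles $\O(P_i)$ are nef and are pulled back from the coarse
moduli space. By \cite[Thm.~4.8]{CCIT-twisted}, the hypergeometric
modification of the big $J$-function of $\W$ lies on the Euler twisted
Givental cone. Hence its derivatives in $\tau$ all lie in one tangent
space to that cone, which is the $z$-polynomial span of the columns of a
twisted fundamental solution. By \cite[Prop.~2.4]{Iritani-periods}, the
twisted fundamental solution has a non-equivariant limit in the twisting
parameter, and $\iota^*$ intertwines this limit with the fundamental
solution of $\X$. Together these results give the following form of the
quantum Lefschetz theorem.\footnote{The cited results are stated for
proper stacks with no group action, and our version reduces to that
case. Construct $\W$ with $\P(V\oplus\C)$ in place of $V$, and replace
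each stack by the associated bundle over a large projective space
approximating $B\C^*$. Keep only the curve classes which are contracted
in the bundle associated to $\P(V\oplus\C)/G$, and restrict to $V$ by
locality.}

\begin{proposition}\label{prop: Lefschetz}
There is a series $\sigma\in H\otimes\Lambda[[x,t]]$ such that for every
$u\in H(\W)$, the series
\[
\kappa(u)=S_\sigma^{-1}L(u)
\]
contains no negative powers of $z$.
\end{proposition}

A connected curve which meets $\cP_i$ and has $P_i\cdot\delta=0$ is
contained in $\cP_i$, and the classes $\gamma_j$ vanish on $\X$.
Therefore $L(u)=\iota^*u$ at $x=0$. It follows that
\[
\sigma|_{x=0}=0,\qquad \kappa(u)|_{x=0}=\iota^*u.
\]
We define $\kappa=S_\sigma^{-1}L$ on all of $M$. It is linear over
$K[z][[t]]$. Put
\[
\nabla^\sigma_i=z\partial_{x_i}+(\partial_{x_i}\sigma)\star_\sigma,
\qquad
\Theta=z\dg+(\dg\sigma-\sigma)\star_\sigma.
\]

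\begin{lemma}\label{lem: relations}
The map $\kappa$ has the following properties.
\begin{enumerate}
\item[(i)] $\kappa(M)$ is preserved by $x_i\nabla_i^\sigma$ and by
$\Theta$.
\item[(ii)] For $u\in M$ we have
$\kappa(\eta_iu)=x_i\nabla_i^\sigma(x_i\kappa(u))\in x_i\kappa(M)$.
\item[(iii)] If $u\in H(\W)$ restricts to zero on $\cP_i$, then
$\kappa(u)\in x_i\kappa(M)$.
\end{enumerate}
In particular, no element of $\kappa(M)$ contains negative powers of
$z$.
\end{lemma}
\textsc{Proof:} Write $\vartheta_i=zx_i\partial_{x_i}$. The operator
$S_\sigma$ intertwines $x_i\nabla_i^\sigma$ with $\vartheta_i$, and by
\eqref{eqn: homogeneity X} it intertwines $\Theta$ with $z\dg$.
Equations \eqref{eqn: divisor} and \eqref{eqn: homogeneity} give
\begin{align}
\vartheta_iL(u)&=L(z\eta_i\partial_{\eta_i}u+P_i\star u),
\label{eqn: theta L}\\
z\dg L(u)&=L(z\dg u-\rho\star u+ntu)+\sum_i\vartheta_iL(u),\notag
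\end{align}
where the last sum comes from the factors $z^{k_i}$. This proves (i).

From the definition of $L$ we have
\begin{equation}\label{eqn: eta L}
L(\eta_iu)=\vartheta_i(x_iL(u))=x_i(z+\vartheta_i)L(u),
\end{equation}
which together with (i) proves (ii).

If $u$ is as in (iii), then $P_i\cup u=0$. By the divisor equation,
every remaining term of $P_i\star u$ has $P_i\cdot\delta>0$. So
$P_i\star u=\eta_iu'$ with $u'\in M$. Equations \eqref{eqn: theta L} and
\eqref{eqn: eta L} show that $L(u)-x_iL(u')$ is independent of $x_i$. It
therefore equals $L(u)|_{x_i=0}$. This term counts curves contained in
$\cP_i$, where $u$ vanishes. Thus $L(u)=x_iL(u')$.\qed

\subsection{The mirror map.}
Let
\[
\Ohat=K[[x]],\qquad \cH=H\otimes\Ohat[[t,z]],
\]
so that $\kappa(M)\subset\cH$. Let $F^d\subset\cH$ consist of the series
all of whose terms $t^az^b1_g$ have degree at least $d$.

\begin{lemma}\label{lem: mirror map}
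We have $\sigma\in F^1$ and $\kappa(1)\equiv1\bmod F^1$. If we write
\[
\sigma\equiv h(x)\,t+c(x)\mod F^2,\qquad c(x)=\sum_jc_j(x)1_{g_j},
\]
then the matrix $a_{ij}=\frac{\partial c_j}{\partial x_i}(0)$ is
invertible over $K$.
\end{lemma}
\textsc{Proof:} Set $t=0$ and restrict to $V^\circ$. There the classes
$\gamma_i$ vanish, and every non-constant curve in $\W$ has
$D\cdot\delta>0$. So $L(1)$ restricts to $1$. On the other hand,
$S_\sigma\kappa(1)$ restricts to $e^{\sigma_0/z}\kappa_0$, where
$\sigma_0$ and $\kappa_0$ are the coefficients of $1$ in $\sigma$ and
$\kappa(1)$ at $t=0$. Since $\kappa_0$ has no negative powers of $z$, we
get $\sigma_0=0$ and $\kappa_0=1$. This proves the first assertion.

Now compare the coefficients of $x_iz^{-1}$ in $L(1)=S_\sigma\kappa(1)$.
By the string equation we obtain
\[
\frac{\partial\sigma}{\partial x_i}(0)=\sum_{\delta,l}
\frac{Q^\delta}{l!}\,\iota^*(\ev_{l+1})_*
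\Big(\prod_{a=1}^l\ev_a^*\tau\cap
[\overline{M}_{0,l+1}(\W,\delta)]^{vir}\Big),
\]
where $\delta$ has degree one over $\bP_i$ and degree zero over the
other factors. As usual, $(\ev_{l+1})_*$ includes the inversion of
sectors and a positive normalizing factor. The curves which contribute
lie in the open set $\W_{\{i\}}\times\A^{r-1}$, where
$\tau=b_i\gamma_i$.

By locality, we may compute the coefficient $a_{ij}$ of $1_{g_j}$ over a
general point $v$ of $V^{g_j}$. If $v\notin Z_i$, then every such curve
has $D\cdot\delta>0$, and $a_{ij}=0$. So the matrix is block triangular
with respect to $\dim V^{g_j}$, and it suffices to treat the case
$V^{g_j}=V^{g_i}$.

In this case we are in the local model \eqref{eqn: local model}, and the
curve has degree one onto $C_i$. The last marking has monodromy
$g_j^{-1}$, whose age is $e-1$. So the virtual dimension is
\begin{multline*}
(n+r-3)+\Big(1-\frac{e-1}{m_i}\Big)+l\,\frac{e-1}{m_i}+(2-e)\\
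=(n-e+r)+(l-1)\frac{e-1}{m_i}.
\end{multline*}
The target sector has dimension $n-e+r$, so only $l=1$ contributes to
its fundamental class.

There are thus two markings, one over $0$ and one over $\infty$. By
stability the domain is irreducible. The two monodromies in $G_v$ are
inverse to each other, which forces $j=i$ and determines the map. The
normal bundle of $C_i$ in the directions of $N$ pulls back to a sum of
line bundles of degree $-1/m_i$, with ages $\theta_a-1/m_i$ and
$1-\theta_a$ at the markings. Each of them pushes forward to $\O(-1)$ on
the coarse curve. The other normal directions are trivial. Hence the map
is unobstructed, and the evaluation map at the last marking is \'etale.
Therefore $a_{ii}$ is a positive rational multiple of $b_iQ^{C_i}$, and
the diagonal blocks of $(a_{ij})$ are invertible diagonal matrices.\qed

\section{Proof of the main theorem}\label{sec: pf of main thm}

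Let $\O\subset\Ohat$ be the ring of rational functions in $K(x)$ which
are regular at $x=0$. The ring $\Ohat$ is faithfully flat over $\O$. Let
$\m=(t,z)$. Since all ages are less than $n$, we have
\begin{equation}\label{eqn: two filtrations}
\m^d\cH\subset F^d,\qquad F^{d+n}\subset\m^d\cH.
\end{equation}
Since $\sigma\in F^1$, the dimension formula shows that
$F^a\star_\sigma F^b\subset F^{a+b}$. Consequently
\begin{equation}\label{eqn: transversality}
\nabla^\sigma_iF^d\subset F^{d+1}.
\end{equation}

\subsection{A finite linear system.}
The elements
\[
v_g=\kappa(p^*1_g)
\]
are congruent to $1_g$ modulo $x$, so they form a basis of $\cH$ over
$\Ohat[[t,z]]$. We define
\[
\Hrat=\bigoplus_g\O[[t,z]]\,v_g.
\]

\begin{proposition}\label{prop: rational}
We have $\kappa(M)\subset\Hrat$. In particular, $\Hrat$ is preserved by
$x_i\nabla_i^\sigma$ and by $\Theta$.
\end{proposition}
\textsc{Proof:} Fix $d$, and let $\overline{M}$ be the image of
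$\kappa(M)$ in $\cH/\m^d\cH$. By Lemma~\ref{lem: relations}(ii),
\eqref{eqn: transversality} and \eqref{eqn: two filtrations},
\[
\kappa\big((\eta,t,z)^{d+n}M\big)\subset F^{d+n}\subset\m^d\cH.
\]
So $\overline{M}$ is a finite dimensional vector space over $K$. Let
$u_1,\dotsc,u_k$ be a basis.

Lemma~\ref{lem: decomposition} and parts (ii) and (iii) of
Lemma~\ref{lem: relations} show that
\[
\kappa(M)\subset\sum_gK[[t,z]]\,v_g+\sum_ix_i\kappa(M).
\]
Hence there are $k\times k$ matrices $T_i$ over $K$ such that, in
$\cH/\m^d\cH$,
\[
u_a-\sum_{i,b}x_i(T_i)_{ab}\,u_b\in\sum_gK[t,z]\,v_g.
\]
The matrix $1-\sum x_iT_i$ is invertible over $\O$. So every $u_a$ lies
in $\sum_g\O[t,z]v_g$. As $d$ is arbitrary, this proves the first
assertion. The second follows from Lemma~\ref{lem: relations}(i) and the
Leibniz rule.\qed

\subsection{Passing to the age one parameters.}
Proposition~\ref{prop: rational} concerns the quantum connection along
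$\sigma$, which may have components of every age. We remove the unwanted
components by taking the associated graded. For this we must know that
the filtration is defined over $\O$.

\begin{lemma}\label{lem: filtration}
Give $\Hrat$ the filtration induced by $F^\bullet$. Then
\[
\Ohat\otimes_\O\gr\Hrat=\gr\cH=H[t,z]\otimes\Ohat.
\]
\end{lemma}
\textsc{Proof:} We have $\dg\sigma-\sigma\in F^2$. So for $w\in F^a$ and
any integer $b$,
\[
(\Theta-bz)w\equiv(a-b)zw\mod F^{a+2}.
\]
Consider the $\Ohat$-linear operator
\[
\Pi_d=(\Theta-(d+2n-2)z)\dotsb(\Theta-(d+2)z)(\Theta-dz),
\]
which has $n$ factors. If $w\in F^d$, then each factor gains two steps
of the filtration, so that $\Pi_dw\in F^{d+2n}\subset\m^{d+n}\cH$.

Suppose instead that $w$ lies in $F^a$ but not in $F^{a+1}$, where
$a<d$. After $j$ factors the leading term has degree $a+j$, and the next
factor multiplies it by $(a-d-j)z\neq0$. So $\Pi_dw$ has a non-zero term
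of degree $a+n<d+n$, and it does not lie in $\m^{d+n}\cH$.

Thus $F^d/\m^d\cH$ is the kernel of
\[
\Pi_d:\cH/\m^d\cH\to\cH/\m^{d+n}\cH.
\]
These are free $\Ohat$-modules of finite rank, with bases $t^az^bv_g$.
By Proposition~\ref{prop: rational}, the matrix of $\Pi_d$ in these
bases has entries in $\O$. By flatness, its kernel is obtained from the
kernel over $\O$ by extension of scalars. This holds for every $d$, and
the lemma follows.\qed

\medskip

By the lemma, $\gr\Hrat$ reduces modulo $x$ to $H[t,z]\otimes K$. Choose
homogeneous elements
\[
w_g\in\gr\Hrat,\qquad w_g(0)=1_g.
\]
Since $\kappa(1)\in\Hrat$ has leading term $1$, we may take $w_1=1$. By
Nakayama's lemma in each degree, the $w_g$ are a basis of $\gr\Hrat$
over $\O[t,z]$, and of $\gr\cH$ over $\Ohat[t,z]$.

The operator which $\nabla^\sigma_i$ induces on $\gr\cH$ depends only on
$\sigma$ modulo $F^2$. The quantum product does not depend on the
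component of its parameter along $1$. So the induced operator is
\[
\nabla_i+t\,\partial_{x_i}h,
\]
where $\nabla_i$ is the quantum connection along $c(x)$. Its matrix in
the basis $w_g$ has entries in $\Ohat[t,z]$. By Proposition~\ref{prop:
rational}, these entries lie in $\O[t,z]$ after multiplication by $x_i$.
Hence
\begin{equation}\label{eqn: graded connection}
(\nabla_i+t\,\partial_{x_i}h)\gr\Hrat\subset\gr\Hrat.
\end{equation}

\subsection{The Yukawa couplings.}
For $w\in\gr\cH$, let $\epsilon(w)\in\Ohat[t,z]$ be the coefficient of
$1$ when $w$ is written in the basis $1_g$. Thus
$\epsilon(w)=|G|t^n(1,w)$.

\begin{lemma}\label{lem: trace}
We have $\epsilon(\gr\Hrat)\subset\O[t,z]$.
\end{lemma}
\textsc{Proof:} The classes which restrict to zero over $V\setminus0$
form the submodule
\[
\Hcpt=\bigoplus_g\Ohat[[t,z]]\,t^{\dim V^g}1_g\subset\cH.
\]
By locality, the elements $t^{\dim V^g}v_g=\kappa(p^*(t^{\dim V^g}1_g))$
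lie in $\Hcpt$. Modulo $x$ they reduce to the above basis, so they are
also a basis. Thus $\Hcpt$ is defined over $\O$. So is each $F^d$, by
the proof of Lemma~\ref{lem: filtration}. Intersections commute with
flat extension of scalars, so the graded $\O[t,z]$-module
$\mathcal{C}=\gr(\Hcpt\cap\Hrat)$ satisfies
\[
\Ohat\otimes_\O\mathcal{C}=\bigoplus_g\Ohat[t,z]\,t^{\dim V^g}1_g.
\]
The generator $t^{\dim V^g}1_g$ has degree $n-\age(g^{-1})$, which is
less than $n$ unless $g=1$. The remaining generator $t^n\cdot1$ lies in
$\mathcal{C}$, being the leading term of $t^n\kappa(1)$. By faithful
flatness, $\mathcal{C}$ is generated over $\O[t,z]$ by $t^n\cdot1$ and
by elements of degree less than $n$.

The values of $\epsilon$ on $\mathcal{C}$ are divisible by $t^n$, so
$\epsilon$ vanishes on the elements of degree less than $n$. Hence
$\epsilon(\mathcal{C})=t^n\O[t,z]$. Since
$t^n\gr\Hrat\subset\mathcal{C}$, the lemma follows.\qed

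\medskip

Apply \eqref{eqn: graded connection} to $1$ and then apply $\epsilon$.
We find that $\partial_{x_i}h\in\O$. So $\nabla_i$ itself preserves
$\gr\Hrat$, and its matrix $A_i$ in the basis $w_g$ has entries in
$\O[t,z]$. By Lemma~\ref{lem: trace}, the Yukawa couplings lie in
$\O[t,t^{-1},z]$. By Lemma~\ref{lem: mirror map}, $c(x)$ is an
invertible change of variables. We have proved Theorem~\ref{thm: main}
for formal series, with $K$ in place of $\Qbar$.

\subsection{Specialization and convergence.}\label{subsec: specialization}
Let $B$ be the matrix with columns $w_g$, and put $Y=S_{c(x)}B$. Then
\begin{equation}\label{eqn: ODE}
z\partial_{x_i}Y=YA_i,\qquad Y|_{x=0}=\mathrm{id}.
\end{equation}
Write the $A_i$ and the $\epsilon(w_g)$ as fractions whose denominators
are polynomials in $x$ with constant term $1$. Let $K_0\subset K$ be the
$\Q$-algebra generated by the finitely many coefficients of these
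fractions and by $\det(a_{ij})^{-1}$.

By \eqref{eqn: ODE}, all the Taylor coefficients of $Y$ are defined over
$K_0$. The same then holds for $c(x)$, since
\[
Y1=S_{c(x)}1=1+\frac{c(x)}{z}+O(z^{-2}),
\]
and so it holds for $B=S_{c(x)}^{-1}Y$. By the Nullstellensatz there is
a homomorphism $K_0\to\Qbar$. After applying it, all our identities hold
over $\Qbar\subset\C$, and $c(x)$ remains invertible.

By \eqref{eqn: ODE}, $Y$ now extends to a holomorphic function on the
product of the universal cover of $\C^r\setminus\Delta$ with
$\{(t,z):z\neq0\}$. Its Laurent coefficient $c(x)$ is therefore
holomorphic on this cover.

Let $\mathfrak{B}$ be the finite dimensional space of degree preserving
$\C[t,z]$-linear endomorphisms of $H[t,z]$. Since $Y$ is homogeneous,
discarding the negative powers of $z$ gives a linear map
\[
\mathfrak{B}\to\mathfrak{B},\qquad B'\mapsto(YB')_{\geq0}.
\]
It is holomorphic on the cover and is the identity at $x=0$. Since
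$YB^{-1}=S_{c(x)}=\mathrm{id}+O(z^{-1})$, it sends $B^{-1}$ to
$\mathrm{id}$. By Cramer's rule, $B^{-1}$ and $B$ converge near $x=0$
and are meromorphic on the cover. This completes the proof of
Theorem~\ref{thm: main}.

The $J$-function is $zY1$, and
\[
\frac{\partial c}{\partial x_i}\star_c=BA_iB^{-1}\big|_{z=0}.
\]
Corollary~\ref{cor: continuation} follows from these two facts and
\eqref{eqn: ODE}, except for the continuation of the products which do
not involve a class of age one. To treat these, let $\alpha\in H$ and
introduce the additional parameter $y\,p^*\alpha$ into $\tau$, where
$y^2=0$. Proposition~\ref{prop: Lefschetz} holds with this parameter,
and $\partial_y\sigma=\alpha$ at $x=0$. Differentiating
$L(u)=S_\sigma\kappa(u)$ in $y$ and setting $z=y=0$ gives
\[
(\partial_y\sigma)\star_\sigma\kappa(u)\equiv
\kappa(p^*\alpha\star u)\mod z.
\]
For $u=1$ this says that $\partial_y\sigma\equiv\kappa(p^*\alpha)$. So
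$v_g\star_\sigma v_h\in\kappa(M)$ modulo $z$, and $\Hrat/z\Hrat$ is
closed under $\star_\sigma$. On the associated graded, the structure
constants of $\star_c$ in the basis $w_g|_{z=0}$ therefore lie in
$\O[t]$. We include their coefficients among the generators of $K_0$.
The change to the basis $1_g$ is given by $B|_{z=0}$, so all the
structure constants continue meromorphically.\qed

\section{Trigonometric coordinates and root systems}\label{sec: roots}

\subsection{The proof of Theorem~\ref{thm: involutions}.}
Suppose that every $g_i$ has order two, and let $v$ be a general point
of $V^{g_i}$. Then $N=\C^2$. Every non-trivial element of $G_v\subset
SL(N)$ has age one, so $G_v=\{\pm1\}$. Moreover, $v\notin Z_j$ for
$j\neq i$. So near $v$, the stack $\W$ is the product of
\eqref{eqn: local model} with the remaining $\bP_j$. The only curves
with $D\cdot\delta=0$ are the translates of $C_i$, and they are disjoint
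from $D$.

Set $t=0$ and restrict to a neighborhood of $v$. There the orbifold
cohomology of $\X$ is spanned by $1$ and $1_{g_i}$. By Lemma~\ref{lem:
mirror map} and the dimension formula,
\[
L(1)=S_\sigma\kappa(1)=1+\Big(\frac{c_i(x)}{z}+f(x,z)\Big)1_{g_i},
\]
where $f$ has no negative powers of $z$.

We can compute $L(1)$ on the complement of $D_i$ in
$[\operatorname{Bl}(N\times\bP_i)/G_v]$. This is the semi-projective
toric stack with lattice $\Z^3+\Z(\frac12,\frac12,0)$, ray vectors
\[
e_1=(1,0,0),\quad e_2=(0,1,0),\quad e_P=(0,0,-1),\quad e_E=(1,1,2),
\]
and maximal cones $\langle e_1,e_2,e_P\rangle$ and $\langle
e_1,e_2,e_E\rangle$. The class $\gamma_i$ corresponds to $e_E/2$.

By the mirror theorem \cite[Thm.~31]{CCIT-toric}, the $I$-function
extended by this vector lies on the Givental cone. Its terms are indexed
by integers $k,j\geq0$, the degrees along the four rays being $-k/2$,
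$-k/2$, $k$ and $(k-j)/2$. Write $\xi$ for the class of the divisors of
$e_1$ and $e_2$. With the usual prefactor removed, the $(k,j)$ term is
\[
\frac{(Q^{C_i}\eta_i)^k\,b_i^j}{j!\,z^j}\cdot
\frac{\prod_{-k/2<a\leq0}(\xi+az)^2}{\prod_{a=1}^k(P_i+az)}\cdot
\frac{\prod_{a\leq0}(E_i+az)}{\prod_{a\leq(k-j)/2}(E_i+az)}
\]
times the fundamental class of a sector. In each product, $a$ is
congruent modulo $\Z$ to the corresponding degree.

This term has degree $-(k+j)/2$, so it can contribute to $z^{-1}$ only
if $k+j\leq2$. Inspecting those cases, we see that the sum is
$1+b_i\gamma_i/z+O(z^{-2})$. Hence the sum equals $S^\W1$.

On $\X$ we have $\xi=P_i=E_i=0$. The terms which contribute to $1_{g_i}$
have $k$ odd and $(k-j)/2\in\Z_{\geq0}$. In $L(1)$, such a term is a
multiple of $z^{(k-j)/2-1}$. So $c_i$ comes from the terms with $j=k$.
Writing $\tilde x_i=b_iQ^{C_i}x_i$, we get
\[
c_i(x)=\sum_{k\text{ odd}}\frac{\tilde x_i^k}{k!}
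\Big(\frac12\cdot\frac32\dotsb\frac{k-2}{2}\Big)^2
=2\arcsin\frac{\tilde x_i}{2}.
\]
Since $b_iQ^{C_i}\in K$, we may use $\tilde x_i$ in place of $x_i$ in
section~\ref{subsec: specialization}.\qed

\subsection{The proof of Theorem~\ref{thm: symplectic}.}
For $G\subset Sp(V)$, the age of $g$ is half the codimension of $V^g$.
We set $t=1$. On the span of the $1_{g_i}$, consider the metric
$(\,,\,)$, which is non-degenerate, and the cubic form
$\Phi(u,v,w)=(u\star_cv,w)$. In the coordinates $x$, their components
are
\[
(1,\nabla_i\nabla_j1)\big|_{z=0}\quad\text{and}\quad
(1,\nabla_i\nabla_j\nabla_k1)\big|_{z=0}.
\]
By Theorem~\ref{thm: main}, both are rational in $x$.

We next compute $\Phi$ in the coordinates $c$. Consider a component of
the space of $G$-covers with $l\geq3$ markings of age one, and let $2d$
be the codimension of the subspace fixed by the monodromy group. The
component has dimension $l-3$. By Riemann-Roch, the obstruction bundle
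has rank $l-2d$. So the component contributes only if $d=1$, that is, if
the monodromy group lies in some $\Gamma_U$. Hence $\Phi$ is the sum
over $U$ of the cubic forms of the surfaces $[\C^2/\Gamma_U]$, with
weights $|\Gamma_U|/|G|$.

The formula for these cubic forms was conjectured in
\cite[section~5]{BG}. It is proved in \cite{CCIT-twisted} for type A and
in \cite{Hu} for type D. It gives
\begin{equation}\label{eqn: Phi}
\Phi=\sum_U\frac{|\Gamma_U|}{|G|}\sum_{\beta\in R_U^+}
\cot\Big(\frac{\ell_\beta}{2}\Big)\,d\ell_\beta^{\otimes3}.
\end{equation}

Let $\mathbb{F}$ be the field generated over $\C$ by the complete
contractions of tensor products of $\Phi$ and its covariant derivatives
for the Levi-Civita connection. Computing in the coordinates $x$ shows
that $\mathbb{F}\subset\C(x)$. Computing in the flat coordinates $c$
shows that $\mathbb{F}\subset\C(q^\beta)$. We claim that $\mathbb{F}$
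has transcendence degree $r$. The argument is modeled on Singer's
argument for curvature invariants \cite{Singer}.

On the real subspace $c_{[g^{-1}]}=\overline{c_{[g]}}$, the metric is
positive definite and the $\ell_\beta$ are real. If the claim fails,
then by the rank theorem there is a non-constant real arc, avoiding the
poles of $\Phi$, along which all the contractions are constant. Let $a$
and $a'$ be points of this arc. Complete contractions span the
invariants of the compact group $O(r)$, and these separate its orbits.
So for each $k$, some orthogonal map carries the $k$-jet of $\Phi$ at
$a$ to its $k$-jet at $a'$. By compactness, one such map works for all
$k$. Since $\Phi$ is meromorphic, we obtain an affine isometry which
preserves $\Phi$ and sends $a$ to $a'$.

Such an isometry permutes the polar hyperplanes of $\Phi$. These are all
the hyperplanes $\ell_\beta\in2\pi\Z$. Indeed, along a hyperplane
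$\ell=0$, each singular term of \eqref{eqn: Phi} has polar part a
positive multiple of $d\ell^{\otimes3}/\ell$, so there is no
cancellation. The non-trivial irreducible characters of $\Gamma_U$ span
the class functions on $\Gamma_U\setminus\{1\}$, so the $d\ell_\beta$
span the dual space. The vertices of the arrangement therefore form a
countable set which spans the space affinely. So only countably many
isometries preserve $\Phi$. Since the arc is uncountable, this is a
contradiction, and the claim is proved.

It follows that $\C(x)$ is algebraic over $\mathbb{F}$. So the $x_i$ are
algebraic over $\C(q^\beta)$. This field is closed under
$\partial/\partial c_j$, so the derivatives $\partial x_i/\partial c_j$
are algebraic over it as well. Finally, $1_{g_j}\star_c$ is conjugate to
\[
\sum_i\frac{\partial x_i}{\partial c_j}\,A_i\big|_{z=0},
\]
and so its eigenvalues are algebraic over $\C(q^\beta)$. By homogeneity
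they are proportional to $t$.\qed

\end{document}
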